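\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\lax}{{\rm Lax}_{\rm N}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathcal C}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tov}{\nrightarrow}
\newcommand{\three}{\mathbf 3}

\title{Exponentials of Lax Functors via Terminal Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{N}, Niefield characterized the exponentiable normal lax functors $Y$ from the three-element chain to a suitable double category: the components of $Y$ must be exponentiable, and $-\times Y$ must preserve pseudo-functors. We give a short proof. The second condition allows us to compose objects of the comma categories which define the componentwise exponentials. The exponential and its universal property then come from the existence and uniqueness of morphisms into a terminal object. The same principle gives the associativity axiom, and so the characterization holds over every poset, with no flatness assumption on the double category.
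\end{abstract}

\section{Introduction}
Let $Y$ and $Z$ be objects of a category with binary products. An {\it exponential} of $Z$ by $Y$ is a terminal object $\varepsilon\colon E\times Y\to Z$ of the comma category $(-\times Y)\downarrow Z$. If there is one for every $Z$, or equivalently if $-\times Y$ has a right adjoint \cite[IV.1]{CWM}, then $Y$ is {\it exponentiable}.

\smallskip
The exponentiable objects of ${\rm Cat}/B$ were found by Giraud \cite{Giraud} and Conduch\'e \cite{Conduche}. Street \cite{Street} described them as those whose associated normal lax functor into profunctors is a pseudo-functor. Niefield \cite{N} then replaced profunctors by a double category $\D$ with a zero object, and characterized the exponentiable objects of the category $\lax(\three,\D)$ of normal lax functors on the chain $\three=\{0<1<2\}$. Her theorem, which is Theorem~\ref{main} below, applies to spaces, locales, and posets as well as to categories. Carlson and Thompson \cite{CT} have recently rederived the Giraud--Conduch\'e theorem using limit sketches, but their method requires local presentability, which is not assumed here.

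\smallskip
The proof in \cite{N} obtains the comparison cell of the exponential by transposing a pasting diagram. One must then check that the componentwise units and counits are lax transformations, a step left to the reader. The converse uses a presentation of pseudo-functors as pushouts. For a general poset, the associativity axiom is noted there as an obstruction. It is settled for categories and profunctors by a separate calculation, and for {\it flat} double categories, where cells with the same boundary coincide.

\smallskip
In this paper, we work in the comma categories from the start. Every cell to be constructed is then the unique morphism into a terminal object, and every equation it must satisfy compares two such morphisms. There is no unit to construct and no compatibility of the evaluation map to check. The converse comes from one commutative square of hom-sets, used twice, and needs no pushouts. The argument also removes the obstruction for general posets.

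\smallskip
Several ingredients are not new. Lemma~\ref{zero} and the substance of Lemma~\ref{restrict} are from \cite{N}, and we prove both in full. The second is an instance of Frobenius reciprocity \cite[A1.5]{Elephant}. Our use of terminal objects is modelled on the folklore fact that a terminal object of a monoidal category is a terminal monoid in a unique way. That a right adjoint inherits a lax structure is the theme of Kelly's doctrinal adjunction \cite{Kelly}; see \cite{GP04,FGK,AV} for adjunctions of double categories. None of these results is assumed below.

\smallskip
Section~2 fixes our conventions for double categories. Niefield's theorem is proved in Section~3, and extended to arbitrary posets in Section~4.

\section{Double Categories}
Our double categories are weak, as in \cite{GP99}. Thus, $\D$ has a category $\D_0$ of objects and horizontal morphisms, a category $\D_1$ of vertical morphisms $m\colon P\tov Q$ and cells, and two functors $d_0,d_1\colon\D_1\to\D_0$. We call the images of a vertical morphism or cell under $d_0$ and $d_1$ its {\it ends}. A cell is {\it special} if its ends are identities. Juxtaposition denotes composition in $\D_0$ or $\D_1$. Vertical composition is a functor $\D_1\times_{\D_0}\D_1\to\D_1$, written $(m,n)\mapsto n\cdot m$, with a natural special isomorphism $a\colon n\cdot(m\cdot l)\to(n\cdot m)\cdot l$.

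\smallskip
We say $\D$ is {\it horizontally invariant} \cite{GP99} if, given $n\colon P\tov Q$, any horizontal isomorphisms $P'\to P$ and $Q'\to Q$ are the ends of some invertible cell $m\to n$.

\smallskip
A {\it zero object} \cite{N} is an initial object $0$ of $\D_0$ with two further properties. First, each object $P$ has exactly one vertical morphism $P\tov0$ and exactly one $0\tov P$. Call the composites $P\tov0\tov Q$ {\it null}. Second, if $m\colon P\tov Q$ is null and $n\colon P'\tov Q'$ is arbitrary, then any horizontal morphisms $P\to P'$ and $Q\to Q'$ are the ends of exactly one cell $m\to n$.

\smallskip
By the first property, every vertical morphism from or to $0$ is null. Hence, a composite $P\tov Q\tov R$ is null as soon as one of $P,Q,R$ is $0$.

\section{Exponentiability over the Three-Element Chain}
Let $B$ be a poset. A {\it normal lax functor} $X\colon B\to\D$ is given by objects $X_b$, vertical morphisms $X_{bc}\colon X_b\tov X_c$ for $b<c$, and special {\it comparison cells} $\mu_X\colon X_{cd}\cdot X_{bc}\to X_{bd}$ for $b<c<d$. These must satisfy the associativity axiom $\mu_X(\mu_X\cdot1)a=\mu_X(1\cdot\mu_X)$ for $b<c<d<e$, which is vacuous when $B=\three$. If the comparison cells are invertible, $X$ is a {\it pseudo-functor}. A morphism $f\colon X\to Z$ is given by horizontal morphisms $f_b\colon X_b\to Z_b$ and cells $f_{bc}\colon X_{bc}\to Z_{bc}$ with ends $f_b,f_c$, such that
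\begin{equation}\label{mor}
f_{bd}\,\mu_X=\mu_Z(f_{cd}\cdot f_{bc})\qquad(b<c<d).
\end{equation}
This defines the category $\lax(B,\D)$, which is $\D_0$ for the one-element chain and $\D_1$ for the two-element chain. We write $X_A$ for the restriction of $X$ to a subposet $A$, and say $X$ {\it vanishes off} $A$ if $X_b=0$ for all $b\notin A$.

\begin{lemma}\label{zero}
Let $\D$ have a zero object, and let $A\subseteq B$.
\begin{itemize}
\item[(a)] Every normal lax functor on $A$ extends to one on $B$ which vanishes off $A$.
\item[(b)] If $X$ vanishes off $A$, then restriction $\Hom(X,Z)\to\Hom(X_A,Z_A)$ is bijective, for every $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The missing vertical morphisms go from or to $0$, and so are forced. The missing comparison cells have null domains, and so exist uniquely. In each new instance of associativity, one bracketing of the triple composite is null, so the two special cells in question agree.

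(b) Given a morphism $X_A\to Z_A$, each missing $f_b$ has domain $0$ and each missing $f_{bc}$ has null domain, so these exist uniquely. Each new instance of (\ref{mor}) compares cells with the same ends and a null domain, and so holds.
\end{proof}

From now on, we assume that $\D$ is horizontally invariant with a zero object, that $\lax(\three,\D)$ has binary products, and that $0\times P\cong0$ for all objects $P$. These hypotheses hold in \cite{N}, where all finite limits are assumed.

\smallskip
By Lemma~\ref{zero}, restriction functors are surjective on objects and have left adjoints. Hence, $\D_1$ and $\D_0$ have binary products, and $d_0,d_1$ preserve them. Choose products in $\D_0$ with $0\times P=0$. Using horizontal invariance, choose products in $\D_1$ so that $d_0$ and $d_1$ preserve the chosen products and projections.

\smallskip
Fix $Y\colon B\to\D$. For $b<c<d$ and composable $m,n$, there is a special cell
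\[
\theta=\langle\pi_1\cdot\pi_1,\ \mu_Y(\pi_2\cdot\pi_2)\rangle\colon\
(n\times Y_{cd})\cdot(m\times Y_{bc})\longrightarrow(n\cdot m)\times Y_{bd},
\]
natural in $(m,n)$. Since equations between cells into a product can be tested on the projections, the product $X\times Y$ in $\lax(B,\D)$ is formed componentwise, with comparison cells $(\mu_X\times1)\theta$.

\begin{lemma}\label{restrict}
Let $A\subseteq B$. If $\varepsilon\colon E\times Y\to Z$ is an exponential, then so is $\varepsilon_A\colon E_A\times Y_A\to Z_A$. If $Y$ is exponentiable, then so is $Y_A$.
\end{lemma}

\begin{proof}
For every $X$, transposition $f\mapsto\varepsilon(f\times1)$ and restriction form a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
\Hom(X,E)&\stackrel{\cong}{\longrightarrow}&\Hom(X\times Y,Z)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Hom(X_A,E_A)&\longrightarrow&\Hom(X_A\times Y_A,Z_A).
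\end{array}
\end{equation}
If $X$ vanishes off $A$, then so does $X\times Y$. Both sides are then bijective by Lemma~\ref{zero}(b), and hence so is the bottom. By Lemma~\ref{zero}(a), $X_A$ is an arbitrary normal lax functor on $A$, which gives the first claim. The second follows since $Z_A$ is arbitrary as well.
\end{proof}

\begin{theorem}[Niefield]\label{main}
Under the assumptions above, an object $Y$ of $\lax(\three,\D)$ is exponentiable if and only if
\begin{itemize}
\item[(i)] each $Y_b$ is exponentiable in $\D_0$;
\item[(ii)] each $Y_{bc}$ is exponentiable in $\D_1$; and
\item[(iii)] $X\times Y$ is a pseudo-functor whenever $X$ is.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i)--(iii), and fix $Z$. We must find a terminal object in $\C=(-\times Y)\downarrow Z$. Put
\[
\C_b=(-\times Y_b)\downarrow Z_b,\qquad \C_{bc}=(-\times Y_{bc})\downarrow Z_{bc},
\]
so that objects and morphisms of $\C_{bc}$ have ends in $\C_b$ and $\C_c$. Every $\theta$ is invertible, by (iii) applied to the pseudo-functor with edges $m$, $n$, $n\cdot m$ and identity comparison cell. So, if $x=(m,g)\in\C_{01}$ and $y=(n,h)\in\C_{12}$ have the same end in $\C_1$, we can define
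\[
y*x=\bigl(n\cdot m,\ \mu_Z(h\cdot g)\theta^{-1}\bigr)\in\C_{02}.
\]
Its ends are the outer ends of $x$ and $y$. Since $\theta$ is natural, vertical composition of cells makes $*$ a functor $\C_{01}\times_{\C_1}\C_{12}\to\C_{02}$.

\smallskip
For $g\colon X\times Y\to Z$, equation (\ref{mor}) reads $g_{02}(\mu_X\times1)=\mu_Z(g_{12}\cdot g_{01})\theta^{-1}$, which says that $\mu_X$ is a morphism of $\C_{02}$. Therefore:
\begin{itemize}
\item an object $x$ of $\C$ consists of objects $x_b\in\C_b$, objects $x_{bc}\in\C_{bc}$ with ends $x_b,x_c$, and a morphism $\mu_x\colon x_{12}*x_{01}\to x_{02}$ with identity ends;
\item a morphism $x\to x'$ consists of morphisms $f_b\colon x_b\to x'_b$, and morphisms $f_{bc}\colon x_{bc}\to x'_{bc}$ with ends $f_b,f_c$, such that $f_{02}\mu_x=\mu_{x'}(f_{12}*f_{01})$.
\end{itemize}

By (i) and (ii), there are terminal objects $t_b\in\C_b$ and $t_{bc}\in\C_{bc}$. The ends of $t_{bc}$ are terminal, by Lemma~\ref{restrict} for the two-element chain, so by horizontal invariance we may take them to be $t_b$ and $t_c$. Let $\mu_t\colon t_{12}*t_{01}\to t_{02}$ be the unique morphism. Its ends are endomorphisms of terminal objects, hence identities, and so $t\in\C$. Given any $x\in\C$, there is just one choice of $f_b\colon x_b\to t_b$ and $f_{bc}\colon x_{bc}\to t_{bc}$. The conditions on them hold, since each compares two morphisms into a terminal object. Thus, $t$ is terminal in $\C$.

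\smallskip
Conversely, assume $Y$ is exponentiable. Lemma~\ref{restrict} gives (i) and (ii). For (iii), let $X$ be a pseudo-functor, and put $W=X\times Y$. Given $Z$, with exponential $E$, form the square (\ref{square}) again, now restricting each morphism $f$ to the pair of cells $(f_{01},f_{12})$. The bottom sets thus consist of pairs of cells which agree at the vertex $1$. The bottom map is bijective, by Lemma~\ref{restrict} for $A=\{0,1\}$, $\{1,2\}$, and $\{1\}$. The left map is bijective, because (\ref{mor}) has the unique solution $f_{02}=\mu_E(f_{12}\cdot f_{01})\mu_X^{-1}$. So the right map is bijective: every such pair of cells extends uniquely to a morphism $W\to Z$.

\smallskip
Let $W'$ be $W$ with $W_{02}$ replaced by $W_{12}\cdot W_{01}$ and $\mu_W$ by the identity. The pair $(1,1)$ extends to $s\colon W\to W'$, and (\ref{mor}) gives $s_{02}\mu_W=1$. Then $\mu_Ws_{02}$ and $1$ both extend $(1,1)$ to a morphism $W\to W$, so $\mu_Ws_{02}=1$. Hence, $W$ is a pseudo-functor.
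\end{proof}

\section{Exponentiability over a Poset}
The next result is proved in \cite{N} for flat double categories, assuming $\lax(B,\D)$ has finite limits. We keep the assumptions of Section~3. Note that $\lax(\three,\D)$ has binary products exactly when $\D_1$ does, and that this follows from their existence in $\lax(B,\D)$ unless $B$ is discrete.

\begin{theorem}\label{poset}
For any poset $B$, an object $Y$ of $\lax(B,\D)$ is exponentiable if and only if each $Y_b$ is exponentiable in $\D_0$, each $Y_{bc}$ is exponentiable in $\D_1$, and $-\times Y_{\{b,c,d\}}$ preserves pseudo-functors for all $b<c<d$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{restrict} and Theorem~\ref{main}. For sufficiency, define $*$ and $t$ as before, over all $b<c<d$. The only new requirement is the associativity axiom for $\mu_t$ at $b<c<d<e$. Both of its sides will be morphisms into the terminal object $t_{be}$, provided that $a$ is a morphism $z*(y*x)\to(z*y)*x$ of $\C_{be}$ for composable $x=(l,g)$, $y=(m,h)$, $z=(n,k)$.

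\smallskip
Put $\Theta=\theta(1\cdot\theta)$ and $\Theta'=\theta(\theta\cdot1)$. The cells defining $z*(y*x)$ and $(z*y)*x$ are, respectively,
\[
\mu_Z(1\cdot\mu_Z)\bigl(k\cdot(h\cdot g)\bigr)\Theta^{-1}
\qquad\text{and}\qquad
\mu_Z(\mu_Z\cdot1)\bigl((k\cdot h)\cdot g\bigr)\Theta'^{-1}.
\]
We have $(a\times1)\Theta=\Theta'a$. Indeed, on the first projection this is naturality of $a$, and on the second it is naturality of $a$ together with associativity for $Y$. So the second displayed cell, composed with $a\times1$, is $\mu_Z(\mu_Z\cdot1)\bigl((k\cdot h)\cdot g\bigr)a\,\Theta^{-1}$. By naturality of $a$ and associativity for $Z$, this equals the first.
\end{proof}

If $\lax(B,\D)$ has a terminal object $1$ which is a pseudo-functor, then the last condition makes $Y\cong1\times Y$ a pseudo-functor as well. Also, Theorem~\ref{poset} transfers along any equivalence between $\lax(B,\D)$ and a slice of $\D_0$. Such equivalences hold for categories and posets over any poset $B$, and for spaces and locales when $B$ is finite (see \cite{glue,N}). In these cases, we recover the criterion for exponentiable morphisms from which the applications in \cite{N} begin.

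\end{document}
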